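\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{On the length of gradient orbits of Polyak--\L ojasiewicz functions in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
{\bf Abstract.} Let $f:\R^d\to\R$ have $L$-Lipschitz gradient and satisfy
$$|\nabla f|^2\ge 2\mu\,(f-\min f),\qquad \kappa=L/\mu .$$
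For every $d\ge2$, the supremum of the ratio between the length of a gradient orbit and its initial distance from the minimizers lies between $\sqrt{(\kappa+1)/2}$ and $\sqrt{(\kappa+2)/2}$. This closes the gap between $\kappa^{1/4}$ and $\kappa^{1/2}$ left by Gupta, Balakrishnan and Ramdas. The same gap is closed for gradient descent. The largest ratio between the length of an orbit and its own diameter is also determined: its order is $\sqrt\kappa$ for $d\ge3$, and $\sqrt\kappa/\log\kappa$ in the plane.

\bigskip

{\bf R\'esum\'e.} Pour une fonction de Polyak--\L ojasiewicz de conditionnement $\kappa$ sur $\R^d$, $d\ge2$, la borne sup\'erieure du rapport entre la longueur d'une orbite du gradient et sa distance initiale aux points de minimum est comprise entre $\sqrt{(\kappa+1)/2}$ et $\sqrt{(\kappa+2)/2}$. Le plus grand rapport entre la longueur d'une orbite et son diam\`etre est d'ordre $\sqrt\kappa$ si $d\ge3$, et d'ordre $\sqrt\kappa/\log\kappa$ dans le plan.
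\end{small}

\medskip

2020 \emph{Mathematics Subject Classification. Primary} 90C26; \emph{Secondary} 37C10, 28A75, 26B35.

\emph{Key words and phrases.} Polyak--\L ojasiewicz inequality, gradient flow, path length, near-critical values.

\section{Introduction}

Let $f:\R^d\to\R$ have $L$-Lipschitz gradient and minimum value $0$, attained on the set $X^*$. The orbits of the gradient flow and of gradient descent are defined by
\begin{equation}\label{flow}
\dot x(t)=-\nabla f(x(t)),\qquad\qquad x_{k+1}=x_k-\eta\nabla f(x_k),\quad 0<\eta\le 1/L .
\end{equation}
The function $f$ is a \textbf{Polyak--\L ojasiewicz function} if, for some $\mu>0$,
\begin{equation}\label{PL}
|\nabla f(x)|^2\ge2\mu f(x)\qquad\forall x\in\R^d .
\end{equation}
Its condition number is $\kappa=L/\mu$. Inequality \eqref{PL} gives linear convergence without any convexity \cite{Polyak}. The number of gradient evaluations needed in this class was studied in \cite{YFL}. Here we are concerned with the distance that an orbit travels.

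For convex and quasi convex functions, Manselli and Pucci \cite{MP} bounded the length of an orbit by a dimensional constant times the mean width of its convex hull, and hence by a multiple of its diameter. Under \eqref{PL}, an orbit $\Ga$ of the flow starting at $x_0$ satisfies
\begin{equation}\label{known}
\len(\Ga)\le\sqrt\kappa\,\dist(x_0,X^*),
\end{equation}
see \cite{BDLM}. Gupta, Balakrishnan and Ramdas \cite{GBR} proved the same bound, with a factor $2$, for gradient descent. They also gave examples in which the ratio is of order $\min\{\kappa^{1/4},\sqrt d\}$, up to logarithms. Assuming only linear convergence with factor $1-c$, they obtained an upper bound of order $1/c$ and a lower bound of order $1/\sqrt c$, again up to logarithms. These two gaps are the first two rows of \cite[Table 1]{GBR}; we know of no later improvement of either.

Two questions will be answered.

The first is the one just described. For the flow, in every dimension $d\ge2$,
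$$
\sqrt{\frac{\kappa+1}{2}}\ \le\ \sup\frac{\len(\Ga)}{\dist(x_0,X^*)}\ \le\ \sqrt{\frac{\kappa+2}{2}} ,
$$
and the lower bound also holds for gradient descent (corollary \ref{cordist}). So the exponent is $1/2$, and no bound depending only on $d$ exists. Under linear convergence the right order is $1/\sqrt c$ (theorem \ref{linear}). These proofs are short and elementary.

The orbit that gives this lower bound is a segment, which ends far from the nearest minimizer. The second question is therefore how much an orbit can really wind, that is, what replaces the theorem of Manselli and Pucci under \eqref{PL}. Now the dimension matters (theorem \ref{main}):
$$
\sup\frac{\len(\Ga)}{\diam(\Ga)}\ \asymp\
\begin{cases}\sqrt\kappa/\log\kappa,& d=2,\\ \sqrt\kappa,& d\ge3.\end{cases}
$$
This second result is proved for the flow only.

It rests on two tools. One is an estimate of the measure of the near-critical values of $f$ in the plane. The other is a sufficient condition for a prescribed curve to be an orbit. Both are related to Sard's theorem. A planar $C^{1,1}$ function has a null set of critical values \cite{Bates}, and near-critical values were introduced by Yomdin \cite{Yomdin}. The squared logarithm in our estimate also appears at the threshold that Altaf and Cs\"ornyei \cite{AC} found for the moduli of continuity of functions whose image has positive measure. Our long curves are finite versions of the arcs of Osgood \cite{Osgood} and Whitney \cite{Whitney}.

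Notation and known bounds are collected in \S2. The first question is treated in \S3. In \S4 the planar upper bound is proved. In \S5 ascending curves are defined and shown to be orbits. In \S6 long ascending curves are constructed and the second question is settled. Two auxiliary lemmas are in the appendix.

\section{Preliminaries and definitions}

We write $|E|$ for the Lebesgue measure of a set and $u_+=\max\{u,0\}$. The letters $c,C$ denote positive constants, absolute unless otherwise stated, and $A\asymp B$ means $cB\le A\le CB$.

Multiplying $f$ by a positive constant only changes the time scale in \eqref{flow}, so we may take $L=1$.

\begin{definition}
For $\kappa\ge1$, $\F_d(\kappa)$ is the class of functions $f:\R^d\to[0,\infty)$ with $1$-Lipschitz gradient which satisfy \eqref{PL} with $\mu=1/\kappa$ and for which $X^*=\{f=0\}$ is not empty.
\end{definition}

These classes increase with $\kappa$. They are preserved by translations and by the dilations $f\mapsto D^{-2}f(D\,\cdot)$. Every critical point of $f\in\F_d(\kappa)$ lies in $X^*$, and
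\begin{equation}\label{quad}
f(x)\le\tfrac12\dist(x,X^*)^2 .
\end{equation}
By an \emph{orbit} we mean a nonconstant forward orbit of the flow. The length of a gradient descent sequence is $\sum_k|x_{k+1}-x_k|$.

\begin{proposition}[\cite{BDLM}, {\cite[Theorem 9]{GBR}}]\label{basic}
Let $f\in\F_d(\kappa)$. The orbit $\Ga$ starting at $x_0$ converges to a point of $X^*$, and
$$\len(\Ga)\le\sqrt{2\kappa f(x_0)}\le\sqrt\kappa\,\dist(x_0,X^*)\le\sqrt\kappa\,\diam(\Ga).$$
Gradient descent with $0<\eta\le1$ has length at most $2\sqrt\kappa\,\dist(x_0,X^*)$.
\end{proposition}

For the flow this follows from \eqref{quad} and from $\frac{d}{dt}\sqrt{2\kappa f(x(t))}\le-|\dot x(t)|$.

\section{Length and distance from the minimizers}

\begin{theorem}\label{upper}
Let $f\in\F_d(\kappa)$. The orbit $\Ga$ starting at $x_0$ satisfies
$$\len(\Ga)\le\sqrt{(\kappa+2)/2}\;\dist(x_0,X^*).$$
\end{theorem}

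\begin{proof}
Put the origin at a point of $X^*$ nearest to $x_0$, and write $r=|x|$, $g=\nabla f(x)$, $\mu=1/\kappa$. For every $y$,
$$f(x)+\langle g,y-x\rangle-\tfrac12|y-x|^2\le f(y)\le\tfrac12|y|^2 .$$
The choice $y=(x+g)/2$ gives a case of the interpolation inequality for smooth functions (see \cite{THG}):
\begin{equation}\label{interp}
2\langle g,x\rangle\ge4f(x)-r^2+|g|^2 .
\end{equation}
Let $T\in[0,\infty]$ be the first time at which $4f\le(1+2\mu)r^2$. Before time $T$ we have $r>0$, and \eqref{interp} gives
$$2\langle g,x\rangle\ge2\mu r^2+|g|^2\ge2\sqrt{2\mu}\,r|g| .$$
Thus $\dot r\le-\sqrt{2\mu}\,|\dot x|$. If $T=\infty$, the length is at most $\sqrt{\kappa/2}\;r(0)$. Otherwise the length up to time $T$ is at most $\sqrt{\kappa/2}\,(r(0)-r(T))$. By proposition \ref{basic} the remaining length is at most
$$\sqrt{2\kappa f(x(T))}\le\sqrt{(\kappa+2)/2}\;r(T).$$
Adding the two bounds proves the theorem.
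\end{proof}

\begin{ex}\label{wedge}
Let $0<\mu<1$ and $m=\sqrt{2\mu/(1-\mu)}$. For $(x,y)\in\R^2$ let
$$
f(x,y)=\begin{cases}
\frac12y^2, & |y|\le mx/2,\\[2pt]
\frac\mu2(x^2+y^2)-\frac{1-\mu}2\,(mx-|y|)^2, & mx/2\le|y|\le mx,\\[2pt]
\frac\mu2(x^2+y^2), & |y|\ge mx .
\end{cases}
$$
Then $f\in\F_2(1/\mu)$, and $X^*$ is the half line $\{x\ge0,\ y=0\}$.
\end{ex}

\begin{proof}
By symmetry let $y\ge0$. In the middle sector put $z=mx-y$, so that $0\le z\le mx/2\le y$. There
\begin{equation}\label{gradwedge}
\nabla f=\big(\mu x-(1-\mu)mz,\ \mu y+(1-\mu)z\big).
\end{equation}
This equals $(0,y)$ when $y=mx/2$, and $\mu(x,y)$ when $y=mx$. The three pieces are homogeneous of degree two, so their values also agree on these rays, and $f\in C^1$.

Since $(1-\mu)(1+m^2)=1+\mu$, the three Hessians have eigenvalues $\{0,1\}$, $\{\mu,-1\}$ and $\{\mu,\mu\}$. Hence $\nabla f$ is $1$-Lipschitz. In the middle sector $(1-\mu)z^2\le\mu x^2/2$, so $f>0$ off the stated half line. Inequality \eqref{PL} is clear in the first and third regions. In the middle one, \eqref{gradwedge} gives
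$$|\nabla f|^2=\mu^2(x^2+y^2)+(1-\mu)^2z^2\ge2\mu f. \qedhere$$
\end{proof}

\begin{cor}\label{cordist}
Let $d\ge2$ and $\kappa>1$. Consider the supremum, over $f\in\F_d(\kappa)$ and $x_0\notin X^*$, of the length divided by $\dist(x_0,X^*)$.
\begin{enumerate}
\item[(i)] For the flow it lies between $\sqrt{(\kappa+1)/2}$ and $\sqrt{(\kappa+2)/2}$.
\item[(ii)] For gradient descent with any step $0<\eta\le1$ it lies between $\sqrt{(\kappa+1)/2}$ and $2\sqrt\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds are theorem \ref{upper} and proposition \ref{basic}. For the lower bounds take example \ref{wedge} with $\mu=1/\kappa$, adding dummy variables if $d>2$, and start at $(1,m)$. On the ray through this point $\nabla f=\mu(x,y)$. So both dynamics move monotonically along the ray to the origin. The length is $\sqrt{1+m^2}$, the initial distance is $m$, and $(1+m^2)/m^2=(\kappa+1)/2$.
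\end{proof}

In the next theorem \eqref{PL} is not assumed.

\begin{theorem}\label{linear}
Let $f$ have $L$-Lipschitz gradient and minimum $0$. Let $D=\dist(x_0,X^*)$, $A\ge1$, $\lambda>0$ and $0<c<1$.
\begin{enumerate}
\item[(i)] If the flow satisfies $\dist(x(t),X^*)\le Ae^{-\lambda t}D$ for all $t\ge0$, its length is at most $\sqrt{2L\log(2A)/\lambda}\;D$.
\item[(ii)] If gradient descent with $\eta\le1/L$ satisfies $\dist(x_k,X^*)\le A(1-c)^kD$ for all $k$, its length is at most $2\sqrt{\eta L\lceil\log(2A)/c\rceil}\;D$.
\item[(iii)] For $d\ge2$, $A=1$ and $\lambda<L$, respectively $c<\eta L$, these bounds are sharp up to an absolute factor. This remains so if the hypothesis is required for every starting point.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $T=\log(2A)/\lambda$. For $j=0,1,\dots$ we have $\dist(x(jT),X^*)\le2^{-j}D$, so $f(x(jT))\le 4^{-j}LD^2/2$. Since $\frac d{dt}f=-|\dot x|^2$, the Cauchy--Schwarz inequality bounds the length on $[jT,(j+1)T]$ by $2^{-j}D\sqrt{LT/2}$. Sum over $j$.

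(ii) Use blocks of $N=\lceil\log(2A)/c\rceil$ steps and the descent inequality
$$|x_{k+1}-x_k|^2\le2\eta\,(f(x_k)-f(x_{k+1})).$$
In the same way, block $j$ has length at most $2^{-j}D\sqrt{\eta LN}$.

(iii) Let $L=1$ and take example \ref{wedge}. In the half plane $x\le0$ both dynamics are dilations, and the distance from $X^*$ is the distance from the origin. The half plane $x\ge0$ is invariant, because $\partial_xf\le\mu x$ there. In it the distance from $X^*$ is $|y|$, and $\mu\le\partial_yf/y\le1$ for $y\ne0$ by \eqref{gradwedge}. So the hypotheses hold for every starting point, with $A=1$, $\lambda=\mu$ and $c=\eta\mu$. The length from $(1,m)$ is at least $D/\sqrt{2\mu}$.
\end{proof}

\section{Near-critical values in the plane}

A long orbit must spend a large set of values of $f$ at points where the gradient is small. In the plane there is not quite enough room for this.

\begin{theorem}\label{sard}
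Let $f\in\F_2(\kappa)$, $0<\eps\le1/16$ and $A=\{x:|x|\le1,\ |\nabla f(x)|\le\eps\}$. Then
$$|f(A)|\le\frac{C}{\log^2(1/\eps)},$$
where $C$ does not depend on $\kappa$.
\end{theorem}

\begin{proof}
Let $V=f(A)\setminus[0,5\eps]$ and $m=|V|$. It suffices to bound $m$, and we may assume $m>0$. For $v\in V$ let $p(v)$ be the lexicographically least point of the compact set $A\cap f^{-1}(v)$. The map $p$ is Borel. Let $\nu$ be the image under $p$ of Lebesgue measure on $V$.

We consider the half open dyadic squares $Q$ with side $S=S(Q)\in[\eps,\sqrt\eps]$ and $\nu(Q)>0$. Let $D_Q$ be the disc of radius $2S$ concentric with $Q$. Since $Q$ meets $A$,
\begin{equation}\label{gradQ}
|\nabla f|\le\eps+3S\le4S\qquad\text{on }D_Q .
\end{equation}
Let $\Sigma$ be any circle concentric with $Q$, with radius in $[S,2S]$.

\medskip
\emph{Step a)}: we claim that
\begin{equation}\label{variation}
\int_\Sigma|\nabla f|\ge\nu(Q).
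\end{equation}
It is enough to show that each $v\in V$ with $p(v)\in Q$ is a value of $f$ on $\Sigma$. If $f<v$ on $\Sigma$, then $f$ has a positive local maximum inside $\Sigma$, which contradicts \eqref{PL}. If $f>v$ on $\Sigma$, then $f$ has a local minimum inside $\Sigma$, and this point lies in $X^*$. By \eqref{quad}, $v\le(3S)^2/2\le5\eps$, which is excluded.

\medskip
\emph{Step b)}: for $\lambda\in\{2^j:j\in\mathbb Z\}$, let $\mathcal Q_\lambda$ be the family of our squares, of all sides, with $\lambda S^2\le\nu(Q)<2\lambda S^2$. Let $\phi(t)=\min\{t,1/t\}$, with $\phi(0)=0$. We claim that for $Q\in\mathcal Q_\lambda$
\begin{equation}\label{charge}
\int_{D_Q}\phi\Big(\frac{|\nabla f|}{\sqrt\lambda\,S}\Big)\,dx\ \ge\ \tfrac12\sqrt\lambda\,S^2 .
\end{equation}
Put $s=\sqrt\lambda\,S$ and $M=\max_\Sigma|\nabla f|$. If $M\le s$, then \eqref{variation} gives
$$\int_\Sigma\phi(|\nabla f|/s)\ge\nu(Q)/s\ge s .$$
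If $M>s$, take the arc of $\Sigma$ of length $M$ centered at a maximum point; by \eqref{gradQ} the circle is long enough. On this arc $M/2\le|\nabla f|\le M$, so $\phi(|\nabla f|/s)\ge s/(2M)$. In both cases the integral over $\Sigma$ is at least $s/2$. Integrating over the radius gives \eqref{charge}.

\medskip
\emph{Step c)}: let $U_\lambda$ be the union of the discs $D_Q$, $Q\in\mathcal Q_\lambda$. For each side $S$, a point lies in at most $25$ of these discs. Moreover $\sum_{j\in\mathbb Z}\phi(2^jt)\le4$ for every $t\ge0$. Summing \eqref{charge}, we obtain
$$\sum_{Q\in\mathcal Q_\lambda}\nu(Q)\le2\lambda\sum_{Q\in\mathcal Q_\lambda}S(Q)^2\le400\sqrt\lambda\,|U_\lambda| .$$
The set $U_\lambda$ lies in the disc $|x|\le4$. The maximal squares of $\mathcal Q_\lambda$ are disjoint, so their total area is at most $m/\lambda$. Their concentric enlargements by the factor $5$ cover $U_\lambda$. Hence $|U_\lambda|\le C\min\{1,m/\lambda\}$.

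The number $N$ of dyadic sides in $[\eps,\sqrt\eps]$ is at least $\frac14\log_2(1/\eps)$, and the squares of each side carry the whole mass $m$. Therefore
$$Nm=\sum_\lambda\sum_{Q\in\mathcal Q_\lambda}\nu(Q)\le C\sum_\lambda\min\Big\{\sqrt\lambda,\frac m{\sqrt\lambda}\Big\}\le C\sqrt m ,$$
that is, $m\le C/N^2$.
\end{proof}

\begin{cor}\label{planar}
For $\kappa\ge2$, every orbit $\Ga$ of a function $f\in\F_2(\kappa)$ satisfies
$$\len(\Ga)\le C\,\frac{\sqrt\kappa}{\log\kappa}\,\diam(\Ga).$$
\end{cor}

\begin{proof}
By proposition \ref{basic} we may assume $\eps:=\kappa^{-1/4}\le1/16$. After a translation and a dilation, $\Ga$ has diameter $1$ and converges to the origin. Then $f\le1/2$ on $\Ga$. Parameterizing $\Ga$ by the value $v$ of $f$, we have
$$\len(\Ga)=\int_0^{f(x_0)}\frac{dv}{|\nabla f|}.$$
The values at which $|\nabla f|>\eps$ contribute at most $\kappa^{1/4}/2$. By theorem \ref{sard}, the other values form a set $V$ with $|V|\le C/\log^2\kappa$. By \eqref{PL} they contribute at most
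$$\int_V\sqrt{\frac{\kappa}{2v}}\,dv\le\int_0^{|V|}\sqrt{\frac{\kappa}{2v}}\,dv=\sqrt{2\kappa|V|}\le C\,\frac{\sqrt\kappa}{\log\kappa}. \qedhere$$
\end{proof}

\section{Ascending curves}

An extension theorem of Whitney type can prescribe a function and its gradient along a curve, but it may create critical points elsewhere. These will be avoided by making the extension increase in a fixed direction.

Fix a unit vector $n\in\R^d$ and let
$$E(v)=\min_{\tau\ge0}|v+\tau n| .$$
The function $E$ is positively homogeneous and $1$-Lipschitz, and $E(v)\le|v|$.

\begin{definition}\label{ascending}
Let $B\ge1$ and $\ell\ge8$. A $C^3$ curve $\ga:[0,\ell]\to\R^d$, parameterized by arc length, is {\bf $B$-ascending} if $|\ga''|\le B$, $|\ga'''|\le B$ and
\begin{equation}\label{asc}
E\big(\ga(s)-\ga(t)\big)^2\ge B^{-1}\min\{s-t,(s-t)^2\}\qquad\text{for }0\le t<s\le\ell .
\end{equation}
\end{definition}

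If $n$ is thought of as pointing upwards, \eqref{asc} says that the curve never comes back close to a position directly below one of its earlier points. The height $\langle n,\ga\rangle$ need not be monotone.

In this section constants may depend on $B$ and $d$, but not on $\ell$. From \eqref{asc},
\begin{equation}\label{chord}
|\ga(s)-\ga(t)|\ge B^{-1/2}\min\{1,|s-t|\},\qquad |\ga'+n|\ge E(\ga')\ge B^{-1/2}.
\end{equation}
Hence $1+\langle\ga',n\rangle\ge1/(2B)$. So the vector field
\begin{equation}\label{defN}
N(s)=\frac{\ga'(s)+n}{1+\langle\ga'(s),n\rangle}
\end{equation}
satisfies
$$|N|\le C,\qquad|N'|\le C,\qquad\langle N,\ga'\rangle=\langle N,n\rangle=1 .$$

\begin{theorem}\label{realize}
Let $\ga:[0,\ell]\to\R^d$ be $B$-ascending. Then there are $\kappa\le C\ell$ and $f\in\F_d(\kappa)$ such that $\ga((2,\ell-2])$, traversed backwards, is an orbit of $f$.
\end{theorem}

\begin{proof}
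Assume $\ga(0)=0$ and write $z(x)=\langle n,x\rangle$.

\medskip
\emph{Step a)}: we construct an increasing extension of the arc length. Let
\begin{align*}
a_s(x)&=s+\langle N(s),x-\ga(s)\rangle-\tfrac12z(x)-K|x-\ga(s)|^2,\\
b_s(x)&=s+\langle N(s),x-\ga(s)\rangle-\tfrac12z(x)+K|x-\ga(s)|^2 .
\end{align*}
By lemma \ref{jets} in the appendix, if the constant $K\ge1$ is large enough then
\begin{equation}\label{ab}
a_s(x)\le b_t(x+\tau n)\qquad\forall s,t\in[0,\ell],\ x\in\R^d,\ \tau\ge0 .
\end{equation}
We have $0\le s-\frac12z(\ga(s))\le2\ell$, and $N$ is bounded. So, after increasing $K$,
$$a_s\le M:=2\ell+1,\qquad b_t(x)\ge-1+|x-\ga(t)|^2 .$$
Define
$$b(x)=\min\Big\{M,\ \inf_{t\in[0,\ell],\,\tau\ge0}b_t(x+\tau n)\Big\}.$$
The function $b$ is bounded and nondecreasing in the direction $n$, and $b-K|x|^2$ is concave.

It lies above the constant $-1$ and, by \eqref{ab}, above every $a_s$. It also lies above $a_\infty=M-(3\ell-z)_+^2$. Indeed $(3\ell-z(x))_++|x-\ga(t)|\ge2\ell$, so the sum of the squares of these two terms is at least $2\ell^2\ge M+1$. Thus $a_\infty\le b_t$, and $a_\infty$ is nondecreasing in the direction $n$.

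Each of the functions $-1$, $a_s$, $a_\infty$ becomes convex when $K|x|^2$ is added. Lemma \ref{insertion} therefore gives a function $w$ with $2K$-Lipschitz gradient such that
$$\partial_nw\ge0,\qquad a_s\le w\le b_s,\qquad-1\le w\le M,\qquad w=M\ \text{ on }\{z\ge3\ell\}.$$
Since $w+1\ge0$, we also have $|\nabla w|^2\le4K(w+1)\le C\ell$.

Let $F_0=w+z/2$. The functions $a_s$ and $b_s$ agree to first order at $\ga(s)$, so
\begin{equation}\label{F0}
F_0(\ga(s))=s,\qquad\nabla F_0(\ga(s))=N(s),\qquad\partial_nF_0\ge\tfrac12\ \text{ on }\R^d .
\end{equation}

\medskip
\emph{Step b)}: we make the gradient tangent to the curve. For a small constant $\delta\in(0,1)$ let
$$U=\{\ga(s)+y:\ 0<s<\ell,\ y\perp\ga'(s),\ |y|<\delta\}.$$
By \eqref{chord}, two such representations of a point $x$ have parameters at distance $O(\delta)$. Between them $s\mapsto\langle x-\ga(s),\ga'(s)\rangle$ is strictly decreasing, so the representation is unique. By the implicit function theorem, $U$ is open and $s(x),y(x)$ are $C^2$, with first and second derivatives bounded by a constant. Moreover
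$$\nabla s=\frac{\ga'(s)}{1-\langle y,\ga''(s)\rangle}.$$

Take smooth cut-off functions $\chi,\beta$ with values in $[0,1]$ and with first and second derivatives bounded by absolute constants. Let $\chi$ equal $1$ on $[2,\ell-2]$ and vanish outside $[1,\ell-1]$. Let $\beta$ equal $1$ on $[0,1/4]$ and vanish on $[1/2,\infty)$. Put
$$\Phi(x)=x-\chi(s)\,\beta(|y|/\delta)\,y\quad\text{on }U,\qquad\Phi(x)=x\quad\text{elsewhere},$$
and $F=F_0\circ\Phi$.

Let $x\in U$ and $e=\ga'(s(x))$. Then $\partial_es=1+O(\delta)$ and $\partial_ey=(1-\partial_es)\,e$. The last vector is orthogonal to $y$, so the derivative of $\beta(|y|/\delta)$ in the direction $e$ vanishes. Hence $\partial_e\Phi=e+O(\delta)$. By \eqref{F0}, $\nabla F_0(\Phi(x))=N(s)+O(\delta)$. Therefore $\partial_eF(x)=1+O(\delta)$. We fix $\delta$ so small that this is at least $1/2$.

The map $\Phi$ is the identity outside a compact subset of $U$. It maps $U$ into $U$ and has bounded first and second derivatives, and $|\nabla F_0|\le C$ on $U$. Consequently:
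\begin{enumerate}
\item[(i)] $\nabla F$ is $C$-Lipschitz and $1/4\le|\nabla F|^2\le C\ell$ on $\R^d$;
\item[(ii)] $F\le C\ell$ on $\{z<4\ell\}$, and $F$ is affine on $\{z>3\ell\}$;
\item[(iii)] $F(x)=s(x)$ near $\ga((2,\ell-2))$, so $F(\ga(s))=s$ and $\nabla F(\ga(s))=\ga'(s)$ for $2\le s\le\ell-2$.
\end{enumerate}

\medskip
\emph{Step c)}: let
$$f=\frac{(F-2)_+^2}{2\ell},\qquad\text{so that}\qquad\nabla f=\frac{(F-2)_+}{\ell}\,\nabla F .$$
By (i) and (ii), $\nabla f$ is Lipschitz with a constant $L\ge1$ independent of $\ell$. The minimum of $f$ is $0$, and
$$|\nabla f|^2=\frac{2f}{\ell}\,|\nabla F|^2\ge\frac{2f}{4\ell}.$$
Thus $f/L\in\F_d(4L\ell)$. By (iii), $t\mapsto\ga\big(2+(\ell-4)e^{-t/\ell}\big)$ solves $\dot x=-\nabla f(x)$.
\end{proof}

\section{Long orbits of small diameter}

Let $d\in\{2,3\}$, $n=(1,\dots,1)/\sqrt d$, and let $k$ be a large integer. Put
$$\theta=\frac1k\quad\text{if }d=2,\qquad\theta=2\sqrt2-2\quad\text{if }d=3,\qquad h=\theta^{-2}\ge1 .$$
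In both cases $(2+\theta)^2\ge2^d$. Let $a_m=h\,(2+\theta)^{\lfloor m/d\rfloor}$.

We define boxes $R_m$ and polygonal arcs $\Pi_m\subset R_m$ which join the least corner of $R_m$ to the greatest one, in the coordinatewise order. Let $R_0=[0,h]^d$ and let $\Pi_0$ be its diagonal. Given $R_m$, let $i=1+(m\bmod d)$. The side of $R_m$ in the direction $e_i$ is $a_m$, and its other sides lie in $[a_m,3a_m]$. Translate $R_m$ and $\Pi_m$ by $(1+\theta)a_me_i$. The box $R_{m+1}$ is the convex hull of $R_m$ and its translate. The arc $\Pi_{m+1}$ consists of $\Pi_m$, then a segment, called the \emph{connector}, and then the translate of $\Pi_m$.

The edges of $\Pi_m$ are alternately diagonals, with direction $n$, and connectors. All have length at least $1$. The reflection through the center of $R_m$ maps $\Pi_m$ onto itself and reverses its orientation.

Along the connector of $\Pi_{m+1}$, the coordinate $i$ increases by $\theta a_m$, and each other coordinate decreases by an amount in $[a_m,3a_m]$. So its length is at most $5a_m$, and its unit direction $u$ satisfies
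\begin{equation}\label{direction}
u_i\ge\theta/5,\qquad u_j\le-1/5\quad(j\ne i).
\end{equation}
Let $\ell_m=\len(\Pi_m)$. Since $2\ell_m\le\ell_{m+1}\le2\ell_m+5h\,3^{m/2}$, we get
\begin{equation}\label{lengths}
\ell_m\asymp2^mh,\qquad\text{and hence}\qquad\ell_{m+1}\le C\theta^2a_m^2 .
\end{equation}

\begin{lemma}\label{polygon}
Let $x$ precede $x'$ on $\Pi_{dk}$, and let $\sigma$ be the length of the arc between them. Then
$$E(x'-x)^2\ge c\min\{\sigma,\sigma^2\},$$
with $c$ independent of $k$.
\end{lemma}

\begin{proof}
The coordinates of $n$ are positive, so
\begin{equation}\label{coord}
E(v)\ge\max_jv_j .
\end{equation}
By \eqref{direction}, the direction $u$ of a connector has distance at least $1/8$ from the line $\R n$. Hence, for $\alpha,\beta\ge0$,
\begin{equation}\label{corner}
E(\alpha n+\beta u)\ge\max\{\beta/8,\ \alpha-\beta\}\ge(\alpha+\beta)/24 .
\end{equation}
This proves the lemma when $x,x'$ lie on the same edge or on adjacent edges.

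Otherwise, take the smallest of the copies in the construction that contains both points, say a copy of $\Pi_{m+1}$. Write $E=E(x'-x)$. If $x$ lies in its first copy of $\Pi_m$ and $x'$ in the second, then \eqref{coord} and \eqref{lengths} give
$$E^2\ge\theta^2a_m^2\ge c\,\ell_{m+1}\ge c\,\sigma .$$

By the central symmetry, only one case remains: $x$ lies in the first copy of $\Pi_m$, but not on its last edge, and $x'$ lies on the connector. Let $v$ be the common end point of that copy and of the connector. Put $r=\max_j(v_j-x_j)$ and $\rho=|x'-v|$. All coordinates of $v-x$ are nonnegative. So \eqref{coord} and \eqref{direction} give $E\ge\theta\rho/5$ and $E\ge r-\rho$, whence
\begin{equation}\label{Er}
\theta\,(r+\rho)\le11E .
\end{equation}
There are nested copies of $\Pi_0,\Pi_1,\dots,\Pi_m$ ending at $v$. Choose $j<m$ so that $x$ belongs to the copy of $\Pi_{j+1}$ but not to that of $\Pi_j$. Then $x$ lies in the first half or on the connector of this copy of $\Pi_{j+1}$, so $r\ge a_j\ge\theta^{-2}$. By \eqref{lengths} and \eqref{Er},
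$$\sigma\le\ell_{j+1}+\rho\le C\theta^2r^2+\theta^2r\rho\le CE^2. \qedhere$$
\end{proof}

\begin{proposition}\label{curves}
There is an absolute constant $B$ such that, for every large $k$, there exist $B$-ascending curves
\begin{enumerate}
\item[(i)] in $\R^2$, with length $\asymp k^24^k$ and diameter at most $Ck^22^k$;
\item[(ii)] in $\R^3$, with length $\asymp8^k$ and diameter at most $C\,8^{k/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{lengths}, $\Pi_{dk}$ has the stated length. It lies in a cube of side $h(2+\theta)^k$. This side equals $h\,8^{k/2}$ if $d=3$, and it is at most $2k^22^k$ if $d=2$.

It remains to round the corners. Extend the arc length parametrization of $\Pi_{dk}$ affinely beyond its ends. Convolve it with a fixed smooth probability density supported in $[-\delta,\delta]$, where $\delta<1/4$, and restrict the result $g$ to the original interval. Points move by at most $\delta$.

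If $\delta$ is a small enough absolute constant, lemma \ref{polygon} gives
$$E(g(s)-g(t))^2\ge c\,(s-t)\qquad\text{for }s-t\ge1/2 .$$
If $0<s-t\le1/2$, the interval $[t-\delta,s+\delta]$ contains at most one corner. Then $g(s)-g(t)=\alpha n+\beta u$ with $\alpha,\beta\ge0$ and $\alpha+\beta=s-t$. By \eqref{corner}, $E(g(s)-g(t))\ge(s-t)/24$.

In particular $1/24\le|g'|\le1$. The second and third derivatives of $g$ are bounded by absolute constants. So $g$, reparameterized by arc length, is $B$-ascending with an absolute $B$, and its length is comparable to $\ell_{dk}$.
\end{proof}

\begin{theorem}\label{main}
Let $\Lambda_d(\kappa)$ be the supremum of $\len(\Ga)/\diam(\Ga)$ over all orbits $\Ga$ of functions in $\F_d(\kappa)$. For $\kappa\ge2$, with absolute constants,
$$\Lambda_2(\kappa)\asymp\frac{\sqrt\kappa}{\log\kappa},\qquad\qquad\Lambda_d(\kappa)\asymp\sqrt\kappa\quad\text{for all }d\ge3 .$$
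\end{theorem}

\begin{proof}
The upper bounds are corollary \ref{planar} and proposition \ref{basic}. Since $\Lambda_d\ge1$, the lower bounds need to be proved only for large $\kappa$.

Apply theorem \ref{realize} to the curves of proposition \ref{curves}. The resulting orbits have at least half the length of the curves. Therefore
$$\Lambda_2(Ck^24^k)\ge c\,2^k,\qquad\Lambda_3(C\,8^k)\ge c\,8^{k/2}.$$
The function $\Lambda_d$ is nondecreasing. Choose the largest $k$ for which the argument on the left does not exceed $\kappa$. In the first case $2^k\asymp\sqrt\kappa/\log\kappa$, and in the second $8^{k/2}\asymp\sqrt\kappa$. For $d>3$ add dummy variables.
\end{proof}

\begin{rem}
In a fixed dimension the diameter of $\Ga$ is comparable to the mean width of its convex hull. So theorem \ref{main} also gives the order in $\kappa$ of the best constant in the inequality of \cite{MP}, when quasi convexity is replaced by \eqref{PL}.
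\end{rem}

\section{Appendix}

\begin{lemma}\label{jets}
Let $\ga$ be $B$-ascending and let $N$ be given by \eqref{defN}. There is $K=K(B)$ with the following property. For $s,t\in[0,\ell]$, $x\in\R^d$ and $\tau\ge0$, put $p=x-\ga(s)$ and $q=x+\tau n-\ga(t)$. Then
$$J:=t-s+\langle N(t),q\rangle-\langle N(s),p\rangle-\tfrac12\tau\ \ge\ -K(|p|^2+|q|^2).$$
\end{lemma}

\begin{proof}
Constants depend on $B$. Let $\Delta=t-s$ and $\rho=|p|+|q|$. We have
\begin{equation}\label{tau}
\tau n=\ga(t)-\ga(s)+q-p .
\end{equation}

First let $|\Delta|\le\delta_0$, where $\delta_0\le1$ will be chosen. The scalar product of \eqref{tau} with $N(s)$ gives $\tau=\Delta+O(\Delta^2)+\langle N(s),q-p\rangle$. Since $N$ is Lipschitz,
$$J\ge\tfrac12\tau-C(\Delta^2+\rho^2).$$
By \eqref{chord} and \eqref{tau}, $|\Delta|\le\sqrt B(\tau+\rho)$. So $\Delta^2\le\sqrt B\delta_0\tau+\sqrt B|\Delta|\rho$, and therefore $\Delta^2\le2\sqrt B\delta_0\tau+B\rho^2$. If $\delta_0$ is small, it follows that $J\ge-C\rho^2$. Fix such a $\delta_0$.

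In general \eqref{tau} gives $\tau\le|\Delta|+\rho$, and so
$$J\ge\Delta-\tfrac12|\Delta|-C\rho .$$
If $\Delta\ge\delta_0$, then $J\ge\delta_0/2-C\rho\ge-C'\rho^2$. If $\Delta\le-\delta_0$, then \eqref{tau} and \eqref{asc} give
$$\rho^2\ge E(\ga(s)-\ga(t))^2\ge\delta_0|\Delta|/B\ge\delta_0^2/B .$$
Thus both $|\Delta|$ and $\rho$ are at most $C\rho^2$, and again $J\ge-C\rho^2$.
\end{proof}

The last lemma is a monotone form of Ilmanen's insertion lemma (see \cite{Bernard}). The envelope in its proof was used for $C^{1,1}$ extension in \cite{ALM}.

\begin{lemma}\label{insertion}
Let $b:\R^d\to\R$ be bounded and nondecreasing in the direction $n$, and let $b-K|x|^2$ be concave, with $K>0$. Let $\mathcal U$ be the family of functions $u\le b$ such that $u+K|x|^2$ is convex. Then $w=\sup\mathcal U$ has $2K$-Lipschitz gradient, and $\partial_nw\ge0$.
\end{lemma}

\begin{proof}
The family $\mathcal U$ contains a constant, and $w\in\mathcal U$. For $\tau\ge0$ the function $w(\cdot-\tau n)$ also belongs to $\mathcal U$. Hence it is at most $w$, which is the monotonicity.

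For $y\in\R^d$, the concavity hypothesis gives
$$\tfrac12\big(w(x+y)+w(x-y)\big)-K|y|^2\le\tfrac12\big(b(x+y)+b(x-y)\big)-K|y|^2\le b(x).$$
As a function of $x$, the left hand side therefore belongs to $\mathcal U$, and so it is at most $w(x)$. Since $w$ is continuous, $w-K|x|^2$ is concave. As $w+K|x|^2$ is convex, $w$ is differentiable and its gradient is $2K$-Lipschitz.
\end{proof}

\end{document}
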